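\documentclass[journal, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Regret Bounds for Large Alphabet Compression through Poissonization and Tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Yang and Barron on the regret of the tilted Stirling ratio code, for strings of length $n$ over an alphabet of size $m$. The regret is a minimum over a tilting parameter, and the original proof spends most of its effort on locating the minimizer. We show that this step can be omitted. The normalizer of the code dominates both a gamma integral and an exponential series, and the two resulting bounds can be minimized exactly. Stirling's formula is the only estimate quoted. Every assertion of the theorem is recovered. Moreover, the two lower bounds lose their error terms and hold for all $m$ and $n$.
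\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} an alphabet is about as large as the text written in it, not knowing the symbol probabilities costs a substantial part of the codelength. A book in Chinese, for instance, may be shorter than the character set used to store it. In such problems one wants a code that is easy to compute, together with bounds on its regret that let the alphabet size $m$ and the string length $n$ vary together.

Yang and Barron \cite{yb14} proposed such a code. It treats the symbol counts $\underline N=(N_1,\ldots,N_m)$ as independent. Its building block is the Stirling ratio
$$ M(k)=\frac{k^ke^{-k}}{k!},\qquad k=0,1,2,\ldots, $$
where $0^0=1$. For a tilting parameter $a>0$, put
\begin{equation}
C_a=\sum_{k=0}^\infty M(k)e^{-ak},\qquad P_a(k)=\frac{M(k)e^{-ak}}{C_a},\qquad Q_a(\underline N)=\prod_{j=1}^m P_a(N_j). \label{def}
\end{equation}
Their main result, Theorem 1 of \cite{yb14}, identifies the best parameter $a^*$ and evaluates the regret of $Q_{a^*}$ when $m=o(n)$, when $n=o(m)$, and when $n$ is proportional to $m$.

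Shtarkov \cite{shtarkov} showed that normalized maximum likelihood attains the minimax regret. Xie and Barron \cite{xb00} constructed asymptotically minimax mixtures for a fixed alphabet. Orlitsky and Santhanam \cite{os04} found the leading behavior for growing alphabets. Szpankowski and Weinberger \cite{sw12} obtained precise asymptotics by applying the saddle point method to powers of $\sum_k k^kz^k/k!$, a series they express through the tree function. At $z=e^{-1-a}$ this series is $C_a$. Acharya, Jafarpour, Orlitsky and Suresh \cite{ajos} used Poisson sampling to derive the leading term for small alphabets briefly. Their square root bounds for the Shtarkov sum of Poisson laws with bounded mean are untilted relatives of (\ref{C.small}) below.

The closest work is \cite{yb14} itself.\footnote{A journal version appeared as \cite{yb17}. We have not been able to consult it, and all numbering and comparisons refer to \cite{yb14}.} There the upper bounds are quick, and the difficulty lies in the lower bounds. The regret is proportional to $na^*+m\ln C_{a^*}$, and the two terms are bounded separately. This requires estimates of $a^*$, hence two-sided estimates of the mean of $P_a$. These are obtained through a case analysis in $a$, a series truncated at $k\approx a^{-1/3}$, Taylor expansions, and a bound on a ratio of two series.

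Our proof keeps the two terms together, so that no estimate of $a^*$ or of the mean is needed. For every $a>0$,
$$ \ln C_a\ \ge\ -\tfrac12\ln(2a)\qquad\text{and}\qquad \ln C_a\ \ge\ e^{-1-a}. $$
After either inequality is substituted into $na+m\ln C_a$, the minimization over $a$ reduces to $y-\ln y\ge1$. The second inequality is just $k^k\ge1$. The first follows from a comparison of $M(k)$ with an integral over $[k,k+1]$.

Several ingredients are due to others. The regret formula, the comparison with a gamma integral, and the proofs of the upper bounds, including the trial values of $a$, come from \cite{yb14}. Lemma 1 of that paper also contains the first inequality above in a slightly stronger form, with a longer proof. That a smaller function has a smaller minimum is the familiar order-reversing property of the Legendre transform. The contribution here is to see that this property, with the two inequalities above, replaces the whole analysis of the minimizer and improves its conclusions. No result of \cite{yb14} is assumed.

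Section II recalls the model. Section III states and proves the theorem, Section IV gives a numerical example, and Section V compares the methods. The bounds on $C_a$ are proved in the appendix.

\section{The Poisson Model}

Let $\mathcal P_\Lambda^m$ be the class of distributions under which the counts are independent and $N_j\sim Poisson(\lambda_j)$, with $\lambda_j\ge0$. Write $N=\sum_j N_j$. Given the counts, both the source and the code treat all orderings of the string as equally likely. This common factor cancels from the regret, so only the counts matter.

The probability $\lambda^ke^{-\lambda}/k!$ is largest at $\lambda=k$, where it equals $M(k)$. Hence a coding distribution $Q$ has regret
\begin{equation}
R(Q,\mathcal P_\Lambda^m,\underline N)=\log\frac{\max_{P\in\mathcal P_\Lambda^m}P(\underline N)}{Q(\underline N)}=\log\frac{\prod_{j=1}^m M(N_j)}{Q(\underline N)}. \label{regret}
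\end{equation}
Here $\log$ has base $2$, and $\ln$ will denote the natural logarithm. Let $S_{m,n}$ be the set of count vectors with $N=n$, and let $R(Q,\mathcal P_\Lambda^m,S_{m,n})$ be the maximum of (\ref{regret}) over this set.

Since $0<M(k)\le1$, the normalizer $C_a$ is a power series in $e^{-a}$ that converges for all $a>0$. It may therefore be differentiated term by term.

\section{Results}

\subsection{Regret}

\begin{thm}
\label{main}
Let $m$ and $n$ be positive integers. For every $a>0$,
\begin{equation}
R(Q_a,\mathcal P_\Lambda^m,\underline N)=aN\log e+m\log C_a, \label{R.N}
\end{equation}
and thus $R(Q_a,\mathcal P_\Lambda^m,S_{m,n})=an\log e+m\log C_a$. The last expression has a unique minimizer $a^*>0$, which is the unique solution of
\begin{equation}
\mathbf E_{Q_a}N=m\,\mathbf E_{P_a}N_1=n. \label{moment}
\end{equation}
Denote the minimum by $R_{m,n}$.

(Small alphabets.) For all $m$ and $n$,
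\begin{equation}
0\ \le\ R_{m,n}-\frac m2\log\frac{ne}{m}\ \le\ m\log\left(1+\sqrt{\frac mn}\right). \label{small}
\end{equation}

(Large alphabets.) With $d_3=\frac{1}{2\sqrt\pi}\frac{n^2e^2}{m(m-ne)}$,
\begin{equation}
m\log\left(1+\frac nm\right)\ \le\ n\log e\ \le\ R_{m,n}-n\log\frac{m}{ne}\ \le\ m\log\left(1+\frac nm+d_3\right). \label{large}
\end{equation}
The first two inequalities hold for all $m$ and $n$, and the last holds whenever $m>ne$.

(Proportional alphabets.) If $n=bm$, then $R_{m,n}=cm$, where $c=a^*b\log e+\log C_{a^*}$ and $a^*$ solves $\mathbf E_{P_a}N_1=b$. In particular, $c$ depends only on $b$.
\end{thm}

\begin{IEEEproof}
Substituting (\ref{def}) into (\ref{regret}) gives (\ref{R.N}). So the regret on $S_{m,n}$ is $F(a)\log e$, where
$$ F(a)=na+m\ln C_a. $$
We use the bounds (\ref{C.small}) and (\ref{C.large}) on $C_a$ from Lemma \ref{bounds} in the appendix, and the inequality $y-\ln y\ge1$ for $y>0$.

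\emph{The minimizer.} Since $C_a\ge\max(1,1/\sqrt{2a})$, the function $F$ tends to infinity as $a\to0$ and as $a\to\infty$. Also
$$ F'(a)=n-m\,\mathbf E_{P_a}N_1,\qquad F''(a)=m\,\mathrm{Var}_{P_a}N_1>0. $$
Hence $F$ has exactly one critical point, which is its minimizer and solves (\ref{moment}). Setting $n=bm$ in $F$ and in (\ref{moment}) gives the proportional case.

\emph{Small alphabets.} Put $y=2an/m$. By (\ref{C.small}), for every $a>0$,
$$ F(a)\ \ge\ na-\frac m2\ln(2a)\ =\ \frac m2\left(\ln\frac nm+y-\ln y\right)\ \ge\ \frac m2\ln\frac{ne}{m}. $$
At $y=1$, that is $a=m/(2n)$, the upper bound in (\ref{C.small}) gives
$$ F(a)\ \le\ \frac m2+m\ln\left(1+\sqrt{\frac nm}\right)\ =\ \frac m2\ln\frac{ne}{m}+m\ln\left(1+\sqrt{\frac mn}\right). $$
This proves (\ref{small}).

\emph{Large alphabets.} Now put $y=(m/n)e^{-1-a}$. By (\ref{C.large}), for every $a>0$,
$$ F(a)\ \ge\ na+me^{-1-a}\ =\ n\left(\ln\frac{m}{ne}+y-\ln y\right)\ \ge\ n\ln\frac{m}{ne}+n, $$
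and $n\ge m\ln(1+n/m)$. If $m>ne$, then $y=1$ corresponds to the positive value $a=\ln\frac{m}{ne}$. There $e^{-a}=ne/m$, and the upper bound in (\ref{C.large}) gives
$$ F(a)\ \le\ n\ln\frac{m}{ne}+m\ln\left(1+\frac nm+d_3\right). $$
This proves (\ref{large}).
\end{IEEEproof}

\textbf{Remark 1}:
Theorem \ref{main} contains all of Theorem 1 of \cite{yb14}. The upper bounds are identical, and the condition $m>ne$, which says that $d_3$ is finite and positive, holds eventually when $n=o(m)$. In place of the leftmost members of (\ref{small}) and (\ref{large}), that theorem has
$$ -d_1\frac m2\log e\quad\text{for } m=o(n),\qquad m\log\left(1+(1-d_2)\frac nm\right)\quad\text{for } n=o(m), $$
with $d_1=O((m/n)^{1/3})$ and $d_2=O(n/m)$. We have shown that one can take $d_1=d_2=0$, with no restriction on $m/n$.

\textbf{Remark 2}:
For $m>ne$, applying $\ln(1+x)\le x$ in (\ref{large}) gives the compact form
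$$ 0\ \le\ R_{m,n}-n\log\frac mn\ \le\ m\,d_3\log e. $$
The right side is $O(n^2/m)$ when $n=o(m)$.

\subsection{Subset of sequences with partitioned counts}

The improvement carries over to Theorem 2 of \cite{yb14}, in which two groups of symbols are tilted separately.

\begin{cor}
Suppose that the first $L\ge1$ symbols have total count $n_1\ge1$, and that the other $K=m-L$ symbols have total count $n_2\ge1$, with $K>n_2e$. If each group is coded with its own best tilting parameter, the regret is
$$ \frac L2\log\frac{n_1e}{L}+n_2\log\frac{K}{n_2e}+r, $$
where
$$ n_2\log e\ \le\ r\ \le\ L\log\left(1+\sqrt{\frac{L}{n_1}}\right)+K\log\left(1+\frac{n_2}{K}+\frac{1}{2\sqrt\pi}\frac{n_2^2e^2}{K(K-n_2e)}\right). $$
\end{cor}

\begin{IEEEproof}
The ratio in (\ref{regret}) factors over the two groups, so the regret is $R_{L,n_1}+R_{K,n_2}$. Apply (\ref{small}) to the first term and (\ref{large}) to the second.
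\end{IEEEproof}

\section{Application}

Because the lower bounds contain no unspecified constants, they can be evaluated on data. Yang and Barron report that the \emph{Classic of Poetry} has $n=39161$ characters, of which $L=2889$ are distinct, in a character set of size $m=70244$. By (\ref{large}), any single tilt of the full alphabet has regret at least $n\log(m/n)$, which exceeds $33000$ bits.

One can instead name the characters that occur, as in Remark 5 of \cite{yb14}, and tilt only those. Naming them takes at most $\log(m+1)+L\log(em/L)<17500$ bits, and (\ref{small}) gives $7500<R_{L,n}<8600$. The total regret is then below $26100$ bits, so this code is better for the book than every single tilt.

\section{Discussion}

The function $F$ is stationary at $a^*$. Moving $a$ away from $a^*$ therefore changes $na$ and $m\ln C_a$ by amounts that cancel to first order. Bounding the two terms separately gives up this cancellation, which accounts for the error terms $d_1$ and $d_2$. Once the terms are kept together, Lemma 2 and Appendix B of \cite{yb14} are replaced by the two one-line minimizations above.

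Another possible route starts from the identity $C_a=1/(1-T(e^{-1-a}))$, where $T(z)=ze^{T(z)}$ is the tree function used in \cite{sw12}. It has the merit of giving $a^*$ in closed form. However, the identity must first be established, usually by Lagrange inversion, and the closed form must then still be compared with the bounds in (\ref{small}) and (\ref{large}). The present proof needs neither step.

\appendices

\section{Bounds for the Normalizer}

Let $g(x)=(2\pi x)^{-1/2}$ for $x>0$. Stirling's formula in the form given by Robbins \cite{robbins} states that $k!=\sqrt{2\pi k}\,(k/e)^ke^{r_k}$ with $\frac{1}{12k+1}<r_k<\frac1{12k}$ for $k\ge1$. Consequently,
\begin{equation}
\left(1-\frac{1}{12k}\right)g(k)\ \le\ M(k)\ \le\ g(k),\qquad k\ge1. \label{stirling}
\end{equation}

\begin{fact}
\label{cell}
For every integer $k\ge0$, we have $\int_k^{k+1}g(x)\,dx\le M(k)$.
\end{fact}

\begin{IEEEproof}
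For $k=0$ this reads $\sqrt{2/\pi}\le1$. For $k\ge1$, use $(1+s)^{-1/2}\le1-s/4$ on $[0,1]$, which holds at both endpoints and hence throughout by convexity. Then
$$ \int_k^{k+1}g(x)\,dx\ =\ g(k)\int_0^1\left(1+\frac uk\right)^{-1/2}du\ \le\ \left(1-\frac1{8k}\right)g(k)\ \le\ M(k) $$
by (\ref{stirling}).
\end{IEEEproof}

\begin{lemma}
\label{bounds}
For every $a>0$,
\begin{equation}
\frac{1}{\sqrt{2a}}\ \le\ C_a\ \le\ 1+\frac1{\sqrt{2a}}, \label{C.small}
\end{equation}
and
\begin{equation}
\exp\left(e^{-1-a}\right)\ \le\ C_a\ \le\ 1+e^{-1-a}+\frac{1}{2\sqrt\pi}\frac{e^{-2a}}{1-e^{-a}}. \label{C.large}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Both $g(x)$ and $e^{-ax}$ are decreasing. So Fact \ref{cell} and (\ref{stirling}) give
$$ \int_k^{k+1}g(x)e^{-ax}dx\ \le\ M(k)e^{-ak}\ \le\ \int_{k-1}^{k}g(x)e^{-ax}dx, $$
the left inequality for $k\ge0$ and the right for $k\ge1$. Sum over $k$, using $M(0)=1$ and
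$$ \int_0^\infty g(x)e^{-ax}dx=\frac{\Gamma(1/2)}{\sqrt{2\pi a}}=\frac1{\sqrt{2a}}, $$
to obtain (\ref{C.small}).

For (\ref{C.large}), write $z=e^{-1-a}$. Then $C_a=\sum_k k^kz^k/k!\ge\sum_k z^k/k!=e^z$. For the upper bound, the terms $k=0,1$ contribute $1+z$. For $k\ge2$ we have $M(k)\le g(2)=1/(2\sqrt\pi)$, and the remaining series is geometric.
\end{IEEEproof}

\end{document}
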